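# Frozen sites: a short proof of sharpness and continuity for Glauber dynamics percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Amir, Baldasso and Teixeira proved that percolation of plus spins in planar Ising Glauber dynamics, observed at a fixed time, has a sharp and continuous phase transition in the initial density. We give a short proof, based on one observation: a site whose clock never rings has an extremal history. The proof also improves their off-critical bounds from $\exp(-cn/\log^\epsilon n)$ to $\exp(-cn)$.

## 1. Introduction

### The model and the theorem

Fix $\beta\in[0,\infty]$ and $\tau\in[0,\infty)$. Under $P_\rho$, the sites $x\in\mathbb Z^2$ carry i.i.d. **labels** $W_x=(\xi_x,\Pi_x)$. The initial spin $\xi_x$ is $+1$ with probability $\rho$ and $-1$ otherwise. The clock $\Pi_x$ is an independent rate-one Poisson process of *rings* on $[0,\tau]$, each with an independent uniform mark in $[0,1]$.

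When $x$ rings with mark $u$, its spin becomes $+1$ if $u\le(1+e^{-2\beta s})^{-1}$ and $-1$ otherwise. Here $s$ is the sum of the four neighbouring spins just before the ring. For $\beta=\infty$ the threshold is $0$, $\frac12$ or $1$ according as $s<0$, $s=0$ or $s>0$. The rule is nondecreasing in the neighbouring spins. Let $\sigma=\sigma(W)$ be the configuration at time $\tau$.

Write $|\cdot|$ for the sup norm, $B_n(x)=\{y:|y-x|\le n\}$ and $\partial B_n(x)=\{y:|y-x|=n\}$, omitting $x$ when $x=0$. A $*$-path is a path that may take diagonal steps. A **plus path** is a nearest-neighbour path on which $\sigma=+1$. A **minus path** is a $*$-path on which $\sigma=-1$. A *cluster* is a nearest-neighbour component of $\{\sigma=+1\}$.

Let $A_n$ be the event that a plus path joins $B_n$ to $\partial B_{2n}$, and put

$$a_n(\rho)=P_\rho(A_n),\qquad \theta_n(\rho)=P_\rho(\text{a plus path joins }0\text{ to }\partial B_n).$$

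Define $a_n^*$ and $\theta_n^*$ in the same way with minus paths. Let $\theta=\lim_n\theta_n$ and $\rho_c=\inf\{\rho:\theta(\rho)>0\}$.

**Theorem.** *Suppose that $\rho_c\in(0,1)$.*

* **(a)** *The function $\theta$ is continuous on $[0,1]$.*
* **(b)** *There is $c>0$ such that $c<a_n(\rho_c)<1-c$ for all $n\ge1$.*
* **(c)** *For each $\rho<\rho_c$ there is $c>0$ such that $a_n(\rho)\le e^{-cn}$ for all $n\ge1$.*
* **(d)** *For each $\rho>\rho_c$ there is $c>0$ such that $a_n(\rho)\ge1-e^{-cn}$ for all $n\ge1$.*

All constants may depend on $\beta$ and $\tau$.

### Previous work

The main theorem of Alves, Amir, Baldasso and Teixeira [1] is this statement with the weaker rate $n/\log^\epsilon n$, for every $\epsilon>0$, in (c) and (d). Exponential decay is posed as an open problem in [1, §8].

To my knowledge, theirs is the only previous proof. It extends the method of Alves and Baldasso [2] for majority dynamics. Besides positive association, Russo–Seymour–Welsh (RSW) theory and the OSSS inequality [10], it uses:

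* a thickened family of clocks, with a comparison of quenched and annealed probabilities;
* a quenched polynomial one-arm estimate;
* an Aizenman–Grimmett surgery on shells of radius of order $\log n/\log\log n$, whose cost is balanced against the one-arm exponent;
* a multiscale renormalisation from [2];
* a uniqueness theorem for the infinite cluster.

Among related results, van den Berg [4] proves planar sharpness for spins that are increasing finitary functions of i.i.d. variables whose common law increases with the parameter. This does not apply directly here, since $\sigma$ is not monotone in the clocks and their law does not depend on $\rho$. More recently, Baldasso [3] studies the absence of infinite clusters at criticality for dependent planar models, and Henry and Mörters [7] prove sharpness for bond percolation with i.i.d. vertex types.

### What is new

The main difficulty in [1] is to compare the influence of the clocks with that of the initial spins. We treat the whole label $W_x$ as a single variable. It has a largest value, "start at $+1$ and never ring", and a smallest value, "start at $-1$ and never ring". These two values differ only in the initial spin. Consequently, *the influence of the whole label is at most $e^\tau$ times that of the initial spin at the same site*.

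The loss is a constant, so no quantitative one-arm bound is needed. **None of the five ingredients listed above is used**, and the bounds obtained are exponential.

Freezing already appears in the surgery of [1, §6], where a whole shell of sites is frozen around a pivotal ring. The new point is that one site suffices. The other arguments are adapted from known ones and are proved in full below: the resampling argument of [10], the exploration of [5], and a one-step block argument in the style of Kesten [8].

### Quoted results

We quote two general theorems, both also used in [1]. A law is *positively associated* if any two increasing events are nonnegatively correlated.

**Harris's theorem** [6]. A monotone continuous-time Markov chain on $\{\pm1\}^\Lambda$, with $\Lambda$ finite, that changes one spin at a time and starts from a product measure has a positively associated law at every time.

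**RSW theorem** (Köhler-Schindler and Tassion [9, Theorem 1]). There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. Consider any positively associated bond percolation invariant under the symmetries of $\mathbb Z^2$, and any $k\ge1$. If a $2k\times12k$ rectangle is crossed the short way with probability $s$, then it is crossed the long way with probability at least $\psi(s)$.

We also use Russo's formula for finitely many independent bits, the ergodicity of i.i.d. fields, and two standard facts of planar topology [8, Chapter 2]:

* A nearest-neighbour path and a $*$-path that cross a rectangle in perpendicular directions share a site.
* A finite connected set $C$ is surrounded by a $*$-circuit of sites that lie outside $C$ and have a nearest neighbour in $C$.

## 2. Frozen sites are extremal

A **chain** of length $\ell\ge0$ from $y$ is a nearest-neighbour walk $y=y_0,\dots,y_\ell$, together with times $t_0>\dots>t_{\ell-1}$ such that $y_i$ rings at time $t_i$ for each $i<\ell$. There are $4^\ell$ walks, and the decreasing $\ell$-tuples in $[0,\tau]$ have volume $\tau^\ell/\ell!$. Hence

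$$E[\text{number of chains of length }\ell\text{ from }y]=\frac{(4\tau)^\ell}{\ell!}.\tag{1}$$

So almost surely only finitely many chains start from each site. This remains true if rings are erased.

Let $D(y)$ be the set of endpoints of chains from $y$. Its law does not depend on $\rho$, and (1) gives $E|D(y)|\le e^{4\tau}$. Tracing updates backwards in time defines $\sigma(y)$ as a function of the labels in $D(y)$. We can **explore** $D(y)$ without looking at any other label: reveal $W_y$, and then repeatedly reveal the label at the endpoint of a chain from $y$ whose earlier sites have all been revealed.

Let $W^{x,\pm}$ be obtained from $W$ by replacing $W_x$ with $(\pm1,\varnothing)$. This *freezes* $x$ at $\pm1$.

**Lemma 1.** *The configuration $\sigma$ is nondecreasing in the initial spins. Moreover, for every $x$,*

$$\sigma(W^{x,-})\le\sigma(W)\le\sigma(W^{x,+}).$$

*Proof.* Each of the three claims compares a lower and an upper process whose initial spins are ordered. Call $(y,t)$ a *violation* if the spin of $y$ at time $t$ is $+1$ in the lower process and $-1$ in the upper one.

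There is no violation at a site frozen at $-1$ in the lower process or at $+1$ in the upper one. Every other site has the same rings and marks in both processes. So a violation at $(y,t)$ was produced by the last ring of $y$ up to time $t$. Since the update rule is monotone, some neighbour of $y$ was in violation just before that ring. Iterating gives arbitrarily long chains from $y$, which is impossible. ∎

We record four standard properties.

* **Monotonicity.** By Lemma 1, probabilities of increasing events are nondecreasing in $\rho$.
* **Continuity of $a_n$ and $\theta_n$.** Given the clocks, the corresponding events depend on finitely many initial spins, so their conditional probabilities are polynomials in $\rho$. Apply bounded convergence.
* **Positive association and RSW.** Erase the rings outside $B_N$, apply Harris's theorem in $B_{N+1}$, and let $N\to\infty$. This shows that $\sigma$ is positively associated. Its law has all the lattice symmetries. So the RSW theorem applies to plus paths, by declaring an edge open when both its ends are $+1$.
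* **Zero–one law.** If $\theta(\rho)>0$, then by ergodicity of the labels an infinite cluster exists almost surely. It meets $B_n$ with probability tending to $1$. Thus

$$\theta(\rho)>0\quad\Longrightarrow\quad a_n(\rho)\to1.\tag{2}$$

## 3. The threshold is sharp

**Proposition 2.** *There are no $\delta>0$ and $\rho_1<\rho_2$ such that $\delta\le a_n(\rho_1)\le a_n(\rho_2)\le1-\delta$ for all large $n$.*

*Proof.* Suppose there are. Then $\theta(\rho_2)=0$ by (2). Fix a large $n$, let $f(W)$ be the indicator of $A_n$, and put

$$\mathrm{Piv}_x=\{W:f(W^{x,-})\ne f(W^{x,+})\}.$$

This event does not depend on $W_x$. By Lemma 1,

$$\text{if changing only the label at }x\text{ changes }f(W),\text{ then }W\in\mathrm{Piv}_x.\tag{3}$$

**Step 1: Russo's formula.** The event $\{\Pi_x=\varnothing\}$ has probability $e^{-\tau}$ and is independent of $\mathrm{Piv}_x$. When both occur, the initial spin $\xi_x$ is pivotal, meaning that flipping it changes $f$.

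Given the clocks, $f$ is an increasing function of finitely many initial spins. Apply Russo's formula, integrate in $\rho$, and average over the clocks using Tonelli's theorem:

$$a_n(\rho_2)-a_n(\rho_1)=\int_{\rho_1}^{\rho_2}\sum_xP_\rho(\xi_x\text{ is pivotal})\,d\rho\ \ge\ e^{-\tau}\int_{\rho_1}^{\rho_2}\sum_xP_\rho(\mathrm{Piv}_x)\,d\rho.\tag{4}$$

**Step 2: determining $f$ while rarely revealing any given label.** To *query* a site $y$ is to explore $D(y)$, and so learn $\sigma(y)$. Choose $K$ uniformly from $\{n,\dots,2n\}$, independently of $W$. Query all sites of $\partial B_K$. Then keep querying sites of $B_{2n}$ adjacent to a queried plus site until none is left. All choices of order follow a fixed rule. This finds every plus path in $B_{2n}$ that meets $\partial B_K$, so it determines $f$.

Let $m=\lfloor\sqrt n\rfloor$. If $y$ is queried and $\big||y|-K\big|>m$, then a plus path joins some neighbour $y'$ of $y$ to $\partial B_m(y')$. So for all $y$ and all $\rho\le\rho_2$,

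$$P_\rho(y\text{ is queried})\le q_n:=\frac{2m+1}{n+1}+4\theta_m(\rho_2).$$

Here $q_n\to0$, because $\theta(\rho_2)=0$. The label $W_x$ is revealed only if $x\in D(y)$ for some queried $y$. By a union bound and translation invariance,

$$P_\rho(W_x\text{ is revealed})\le r_n:=\sum_{z\in\mathbb Z^2}\min\{q_n,\,P(z\in D(0))\}.\tag{5}$$

Since $E|D(0)|<\infty$, dominated convergence gives $r_n\to0$.

**Step 3: resampling, as in [10].** Let $x_1,\dots,x_T$ be the distinct sites whose labels are revealed, in order. Almost surely $T<\infty$. Let $\mathcal F_j$ be generated by $K$ and the first $\min(j,T)$ revealed labels. Let $V^j$ be obtained from $W$ by replacing those labels with the corresponding labels of an independent copy $W'$.

Given $\mathcal F_j$, the unrevealed labels are still i.i.d. with their original law. So $V^j$ has the law of $W$ and is independent of $\mathcal F_j$. Splitting according to the value of $T$ shows that $V^T$ has the law of $W$ and is independent of $\mathcal F_T$, hence of $f(W)=f(V^0)$.

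If $f(V^0)\ne f(V^T)$, then $f(V^{j-1})\ne f(V^j)$ for some $j\le T$, and (3) gives $V^{j-1}\in\mathrm{Piv}_{x_j}$. The event $\{T\ge j,\ x_j=x\}$ belongs to $\mathcal F_{j-1}$. Therefore

$$\begin{aligned}2a_n(\rho)(1-a_n(\rho))&=P_\rho\big(f(V^0)\ne f(V^T)\big)\\&\le\sum_x\sum_{j\ge1}P_\rho(T\ge j,\ x_j=x)\,P_\rho(\mathrm{Piv}_x)\\&=\sum_xP_\rho(W_x\text{ is revealed})\,P_\rho(\mathrm{Piv}_x).\end{aligned}$$

By (5), it follows that $\sum_xP_\rho(\mathrm{Piv}_x)\ge2\delta^2/r_n$ for all $\rho\in[\rho_1,\rho_2]$. Now (4) gives $r_n\ge2\delta^2e^{-\tau}(\rho_2-\rho_1)$, which contradicts $r_n\to0$. ∎

## 4. A finite-size criterion

Put $\varepsilon=\frac12\cdot16^{-169}$. Choose $n_0\ge2$ such that $(4n+1)^2(4\tau)^n/n!\le\varepsilon$ for all $n\ge n_0$.

**Lemma 3.** *If $a_n(\rho)\le\varepsilon$ for some $n\ge n_0$, then $\theta_m(\rho)\le2^{-\lfloor m/n\rfloor}$ for all $m>4n$. The same holds with $a_n^*$ and $\theta_m^*$.*

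*Proof.* Call $z\in\mathbb Z^2$ *bad* if the translate of $A_n$ by $nz$ occurs, or if $D(y)\not\subset B_{3n}(nz)$ for some $y\in B_{2n}(nz)$. The second alternative requires a chain of length $n$ from a site of $B_{2n}(nz)$. By (1), $z$ is bad with probability at most $2\varepsilon$.

To decide whether $z$ is bad, explore these sets $D(y)$, and stop if the exploration is about to leave $B_{3n}(nz)$. This uses only labels in $B_{3n}(nz)$. So sites $z$ at mutual distance at least $7$ are bad independently.

A plus path from $0$ to $\partial B_m$ has diameter greater than $4n$, so it is not contained in any box $B_{2n}(nz)$. Hence for each of its sites $y$, the site $z=\lfloor y/n\rfloor$ (rounded coordinatewise) is bad. Erasing loops gives a self-avoiding $*$-path of bad sites that starts at $0$ and has $k=\lfloor m/n\rfloor$ steps.

There are at most $8^k$ possible paths. Since $|B_6|=169$, each contains at least $k/169$ sites at mutual distance at least $7$. Thus

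$$\theta_m(\rho)\le8^k(2\varepsilon)^{k/169}=2^{-k}.$$

The proof for minus paths is identical. ∎

**Lemma 4.** *There is $\delta\in(0,\varepsilon]$ such that, for all $\rho$ and all $n\ge2$, the inequality $a_n(\rho)>1-\delta$ implies $a_n^*(\rho)\le\varepsilon$.*

*Proof.* Any path or $*$-path from $B_n$ to $\partial B_{2n}$ contains a short-way crossing of one of the four rotations of $R=[n,2n]\times[-2n,2n]$ about the origin. Put $k=\lfloor n/2\rfloor$ and $R'=[n,n+2k]\times[-6k,6k]$. The rectangle $R'$ is no wider and no shorter than $R$. Let $s$ be the probability that a plus path crosses $R'$ the short way.

A short-way crossing of $R$ contains one of $R'$, so positive association gives $1-a_n\ge(1-s)^4$. A long-way plus crossing of $R'$ blocks every short-way minus crossing of $R$, so RSW gives $a_n^*\le4(1-\psi(s))$. Hence $a_n>1-\delta$ implies

$$a_n^*\le4\big(1-\psi(1-\delta^{1/4})\big),$$

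which is at most $\varepsilon$ when $\delta$ is small. ∎

Fix this $\delta$.

**Proposition 5.** *Let $n\ge n_0$.*

* **(i)** *If $a_n(\rho)<\delta$, then $\theta(\rho)=0$ and $a_m(\rho)$ decays exponentially in $m$.*
* **(ii)** *If $a_n(\rho)>1-\delta$, then $\theta(\rho)>0$ and $1-a_m(\rho)$ decays exponentially in $m$. Moreover, $\theta_m\to\theta$ uniformly on $[\rho,1]$.*

*Proof.* Part (i) follows from Lemma 3 and the union bound $a_m\le|B_m|\theta_m$.

For (ii), let $H_m$ be the event that some minus $*$-circuit surrounds the origin and contains a site $y$ with $|y|\ge m$. Such a circuit joins $y$ to $\partial B_{|y|}(y)$. Since $H_m$ is decreasing, its probability at every density in $[\rho,1]$ is at most

$$h_m:=\sum_{j\ge m}8j\,\theta_j^*(\rho).$$

By Lemmas 4 and 3, $h_m$ decays exponentially.

Planar topology shows that $H_m$ occurs in each of two cases:

* The cluster of the origin is finite and meets $\partial B_m$. Take $C$ to be this cluster.
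* No infinite cluster meets $B_m$. Take $C$ to be the union of $B_{m-1}$ and all clusters that meet it or are adjacent to it.

In both cases $C$ is finite and connected, and all its outside neighbours have spin $-1$. Therefore, at every density in $[\rho,1]$,

$$0\le\theta_m-\theta\le h_m$$

and

$$1-h_m\le P(\text{an infinite cluster meets }B_m)\le\min\{a_m,\ |B_m|\theta\}.$$

These inequalities give all three claims. ∎

## 5. Proof of the theorem

We first show that

$$\delta\le a_n(\rho_c)\le1-\delta\qquad\text{for all }n\ge n_0.\tag{6}$$

Recall that $a_n$ is continuous and $0<\rho_c<1$. If the lower bound failed, it would also fail at some $\rho>\rho_c$, and Proposition 5(i) would give $\theta(\rho)=0$. If the upper bound failed, it would also fail at some $\rho<\rho_c$, and Proposition 5(ii) would give $\theta(\rho)>0$. Both conclusions are impossible, so (6) holds.

With positive probability no clock in $B_{2n}$ rings. Hence, for every $n\ge1$, we have $a_n(\rho)>0$ when $\rho>0$, and $a_n(\rho)<1$ when $\rho<1$. It therefore suffices to prove (b), (c) and (d) for large $n$, and then decrease $c$.

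**(b)** This follows from (6).

**(c)** Let $\rho<\rho_c$. By (6) and Proposition 2, applied to the pair $\rho<\rho_c$, there is $n\ge n_0$ with $a_n(\rho)<\delta$. Apply Proposition 5(i).

**(d)** Let $\rho>\rho_c$. By (6) and Proposition 2, applied to the pair $\rho_c<\rho$, there is $n\ge n_0$ with $a_n(\rho)>1-\delta$. Apply Proposition 5(ii).

**(a)** We have just seen that Proposition 5(ii) applies to every $\rho>\rho_c$. So $\theta$ is a locally uniform limit of continuous functions on $(\rho_c,1]$, and is continuous there.

By (6) and (2), $\theta$ vanishes on $[0,\rho_c]$. Finally, for every $m$,

$$\limsup_{\rho\downarrow\rho_c}\theta(\rho)\le\lim_{\rho\downarrow\rho_c}\theta_m(\rho)=\theta_m(\rho_c),$$

and $\theta_m(\rho_c)\to\theta(\rho_c)=0$. So $\theta$ is also continuous at $\rho_c$. ∎
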